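\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\hi}{\overline{\mathsf{rk}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Robust Matchings under Preferences:\\ Linear Time, Roommates, and Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is \emph{$d$-robust} if no $d$ swaps in the preference lists can make it unstable. Chen, Skowron, and Sorge (2019) showed how to find such a matching in $O(n^4)$ time for \textsc{Stable Marriage} with $n$ agents per side, and asked whether their results extend to \textsc{Stable Roommates}. We give an algorithm that runs in time linear in the total length of the lists, for every $d$, for marriage and roommates alike, and with arbitrary capacities. For marriage this is $O(n^2)$, which we prove optimal for every $1\le d<n$. The largest attainable $d$ can also be found in linear time, deterministically in two-sided markets and in expectation in general. Finally, we determine how long ties may be: for one-to-one matchings and every $d\ge1$, the problem is polynomial-time solvable for ties of length at most $d+1$ and NP-complete for ties of length $d+2$.
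\end{abstract}

\section{Introduction}

An instance of \textsc{Stable Marriage}~\cite{GS} consists of $n$ men and $n$ women, each of whom ranks some members of the other side. A matching is stable if no man and woman would both leave their partners for each other. Since reported rankings are rarely exact, Chen, Skowron, and Sorge~\cite{CSS} proposed to measure how much error a stable matching can absorb. They call it \emph{$d$-robust} if it stays stable after any $d$ exchanges of neighboring entries in the lists. Their main algorithm finds a $d$-robust matching, or reports that none exists, in $O(n^4)$ time \cite[Section~3.4]{CSS}. To our knowledge this bound has not been improved.

\paragraph{Robust matchings and gaps.}
The algorithm of~\cite{CSS} considers an acceptable pair together with every combination of partners that its two members might have, and this gives $O(n^4)$ constraints. We show that three constraints per pair are enough. The following example shows why.

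\begin{example}\label{ex:intro}
Take the lists below, written from best to worst.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
u_1\colon w_1\,w_2 & u_2\colon w_2\,w_1 & u_3\colon w_3\,w_1\,w_2\\
w_1\colon u_2\,u_3\,u_1 & w_2\colon u_1\,u_3\,u_2 & w_3\colon u_3
\end{array}
\]
The stable matchings are $M=\{u_1w_1,u_2w_2,u_3w_3\}$ and $N=\{u_1w_2,u_2w_1,u_3w_3\}$. Under $M$, the next stable partner of $u_1$ is $w_2$, one position further down. She already prefers him to her partner, so one swap destroys $M$. In contrast, $N$ is $1$-robust. \hfill$\diamond$
\end{example}

This is a general phenomenon. If an agent $x$ ranks one of its stable partners $z$ below its current partner, then $z$ is already willing to switch to $x$. An adversary who moves somebody up in the list of $x$ therefore never gains by starting below $z$. Hence, for each entry of a list, only the nearest stable partner above it matters.

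\paragraph{Our contributions.}
Let $m$ be the number of acceptable pairs, so that the input has size $\Theta(m)$, and $m\le n^2$ for marriage. We construct one weighted 2-CNF formula of size $O(m)$ that describes the $d$-robust matchings for all $d$ at once. It yields an $O(m)$-time algorithm for finding a $d$-robust matching (Theorem~\ref{thm:main}). The market need not be two-sided, which answers the question on robust roommates from the conclusion of~\cite{CSS}. The agents may also have capacities, as in hospitals/residents and many-to-many markets.

The same formula gives a most robust matching in linear time (in expected linear time if the market is not two-sided). In two-sided markets it gives a $d$-robust matching of minimum egalitarian cost in $m^{1+o(1)}$ time (Corollary~\ref{cor:cost}). We prove an $\Omega(n^2)$ lower bound for every $d$ for which the decision problem is nontrivial (Theorem~\ref{thm:lower}).

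For lists with ties, \cite{CSS} proves NP-hardness for $d=1$ using ties of unbounded length. We show that tractability extends exactly to ties of length $d+1$ (Theorem~\ref{thm:ties}). Table~\ref{tab} collects the results.

\begin{table}[t]
\centering\small
\caption{Known and new bounds. The first five rows concern strict lists, and our bounds there allow capacities. In the last row, $\ell$ bounds the length of a tie, $d\ge1$, and capacities are one.}\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
Problem & From \cite{CSS} & This paper\\
\midrule
Given $d$, two-sided & $O(n^4)$ & $O(m)$\\
Given $d$, roommates & open & $O(m)$\\
Largest $d$, two-sided & $O(n^4\log n)$ by binary search & $O(m)$\\
Largest $d$, roommates & open & $O(m)$ expected\\
Minimum egalitarian cost, two-sided & LP with $O(n^4)$ constraints & $m^{1+o(1)}$\\
Given $d$, with ties & NP-hard ($d=1$, $\ell$ unbounded) & P if $\ell\le d+1$, else NP-complete\\
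\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
We begin with robustness. Mai and Vazirani~\cite{MV} and Gangam et al.~\cite{GMRV} look for matchings that are stable in explicitly given perturbed instances. Ronen et al.~\cite{RRK} perturb attribute weights rather than lists. Boehmer and Boehmer~\cite{BB} observe that the robustness of a \emph{given} matching can be computed in quadratic time. The formula behind this, our Lemma~\ref{lem:margin}, goes back to the swap sets of~\cite{CSS}.

Next we credit our tools. Lattices, rotations, and the fast search for rotations are classical~\cite{GI}, also with capacities~\cite{BaBa,EMMM}, and so is the description of stable matchings by cutoffs~\cite{AL}. Gusfield~\cite{Gus} and Feder~\cite{Fed} encoded stable roommates in 2-SAT, and Dean and Munshi~\cite{DM} reduced non-bipartite instances to symmetric bipartite ones. Sections~\ref{sec:prelim} and~\ref{sec:formula} adapt these ideas. We include proofs because we need a particular form of them, with capacities and in $O(m)$ time. Bottleneck 2-SAT is studied, for example, in~\cite{MF}; we solve it with the random-pivot pruning familiar from quickselect and from Chan~\cite{Chan}. Our algorithm for ties borrows the use of Hall's condition from Irving's algorithm for strong stability~\cite{Irv}. See \cite{Man,Kun} for the lattice of strongly stable matchings and for their roommates version.

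\section{Basic Definitions and Notations}

A \emph{profile} $P$ consists of a simple graph $(V,E)$ of agents and acceptable pairs, a capacity $b(x)\ge1$ for each agent $x$, and a ranking by $x$ of its $\deg(x)$ neighbors. Rankings are strict until Section~\ref{sec:ties}. We discard isolated agents and put $m=|E|$. The \emph{rank} $\rk_x(y)$ is the number of agents that $x$ strictly prefers to $y$. In a \emph{bipartite} profile, each pair joins a man in $U$ to a woman in $W$. Running times refer to a word RAM. By radix sorting, we may store both ranks with each pair after $O(m)$ preprocessing.

A \emph{matching} is a set $M\subseteq E$ in which the set $M(x)$ of partners of each $x$ has size at most $b(x)$. If equality holds, then $x$ is \emph{full}. A pair in $E\setminus M$ \emph{blocks} $M$ if each of its ends is not full or strictly prefers the other end to one of its partners. A matching is \emph{stable} if no pair blocks it.

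The \emph{swap distance} of two rankings of the same set is the number of unordered pairs on which they disagree. For two profiles with the same graph and capacities, we sum over the agents. A matching is \emph{$d$-robust} if it is stable in every profile within distance $d$ of $P$. If $P$ has a stable matching, then $d^*\in\mathbb{N}\cup\{\infty\}$ denotes the supremum of all $d$ for which it has a $d$-robust one.

\paragraph{Cutoffs.}
A \emph{cutoff vector} $c$ assigns to each agent an integer $0\le c(x)\le\deg(x)$. Under $c$, agent $x$ \emph{admits} its neighbor $y$ if $\rk_x(y)\le c(x)$. Let $E[c]$ be the set of pairs whose ends admit each other. For a matching $M$, let $c_M(x)$ be the rank of the worst partner of $x$ if $x$ is full, and $\deg(x)$ otherwise. Then $M\subseteq E[c_M]$, and the remaining pairs of $E[c_M]$ are exactly the blocking pairs. Thus
\begin{equation}\label{eq:stable}
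M\text{ is stable}\iff M=E[c_M].
\end{equation}

We identify $c$ with a truth assignment to the variables $[x\ge j]$, $0\le j\le\deg(x)+1$, where $[x\ge j]$ means $c(x)\ge j$. There are $O(m)$ variables. We abbreviate $A_{xy}=[x\ge\rk_x(y)]$. The assignments that come from cutoff vectors are the models of the \emph{order clauses} $[x\ge0]$, $\neg[x\ge\deg(x)+1]$, and $[x\ge j+1]\to[x\ge j]$.

In a bipartite profile, the literals $[u\ge j]$ for $u\in U$ and $\neg[w\ge j]$ for $w\in W$ are called \emph{rising}. We write $c\sqsubseteq c'$ if $c\le c'$ on $U$ and $c\ge c'$ on $W$. Equivalently, every rising literal that is true in $c$ is true in $c'$. The join $\vee$ and meet $\wedge$ of cutoff vectors refer to this order. Stable matchings are compared through their cutoff vectors.

\subsection{Structural Properties of Robust Matchings}

With $t^+=\max(t,0)$, define the \emph{margin} of a pair and of a matching by
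\[
\mu_c(xy)=(\rk_x(y)-c(x))^++(\rk_y(x)-c(y))^+,\qquad
\mu(M)=\min_{e\in E\setminus M}\mu_{c_M}(e).
\]
Throughout, an empty minimum is $\infty$.

\begin{lemma}\label{lem:margin}
A matching $M$ is $d$-robust if and only if $\mu(M)>d$.
\end{lemma}
\begin{proof}
Let $xy\in E\setminus M$. If $x$ admits $y$ under $c_M$, then $x$ is already willing to block. Otherwise, moving $y$ up by $\rk_x(y)-c_M(x)$ positions makes it willing. No cheaper change does so. Indeed, suppose that a new list puts $y$ before a partner $p$. Then it disagrees with the old list on $\{p,y\}$ and, for each $z$ between $p$ and $y$, on $\{p,z\}$ or $\{z,y\}$. These are at least $\rk_x(y)-\rk_x(p)\ge\rk_x(y)-c_M(x)$ pairs. Adding the costs for the two ends shows that $\mu_{c_M}(xy)$ is the least distance at which $xy$ blocks $M$.
\end{proof}

\begin{example}\label{ex:cyclic}
The \emph{cyclic profile} $C_q$ has men $u_i$ and women $w_i$ for $i\in\mathbb{Z}_q$, unit capacities, and ranks $\rk_{u_i}(w_j)=\rk_{w_i}(u_j)=(j-i)\bmod q$. Its only stable matching gives everybody their first choice. All other pairs have margin $q$, so this matching is $(q-1)$-robust. \hfill$\diamond$
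\end{example}

The \emph{double cover} $\tilde P$ of a profile $P$ is the bipartite profile with two copies $x',x''$ of each agent and two pairs $x'y''$, $y'x''$ for each $xy\in E$. Lists and capacities are inherited. A matching $M$ and a cutoff vector $c$ of $P$ lift to $\tilde M$ and $\tilde c$ by copying. Lifting preserves margins, and hence stability and $d$-robustness.

\section{A Linear-Time Algorithm for Finding Robust Matchings}

We first recall the structure of bipartite instances and use it to describe the stable matchings of any profile by a short formula. Section~\ref{sec:gaps} contains the main new step, which adds robustness to this formula. The algorithms and the lower bound follow.

\subsection{Preliminaries}\label{sec:prelim}

All profiles in this subsection are bipartite.

\begin{lemma}\label{lem:lattice}
Let $M$ and $N$ be stable matchings.
\begin{enumerate}[label=(\roman*)]
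\item $|M(x)|=|N(x)|$ for every agent $x$.
\item $c_M\vee c_N$ is the cutoff vector of a stable matching $M\vee N$.
\item $c_M(x)=c_N(x)$ if and only if $M(x)=N(x)$.
\item For every pair of $N$, at least one end admits the other under $c_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $J=E[c_M\vee c_N]$. By \eqref{eq:stable}, a man with $c_M(u)\ge c_N(u)$ has $J(u)\subseteq M(u)$, and a woman with $c_M(w)\le c_N(w)$ has $J(w)\supseteq M(w)$. The same holds with $M$ and $N$ exchanged. An agent with two different cutoffs is full in the matching with the smaller one. Therefore $|J(u)|\le\min(|M(u)|,|N(u)|)$ and $|J(w)|\ge\max(|M(w)|,|N(w)|)$. Summing over each side gives
\[
|J|\le\min(|M|,|N|)\le\max(|M|,|N|)\le|J|.
\]
So all these inequalities and inclusions are equalities, and (i) follows. Moreover, each agent has the same partners in $J$ as in any of $M,N$ that supplies its cutoff in the join. This gives (iii) and $c_J=c_M\vee c_N$, hence (ii). If $uw\in N$ violated (iv), then $c_M(u)<c_N(u)$ and $c_M(w)<c_N(w)$. We would get both $w\in N(u)=J(u)$ and $u\notin M(w)=J(w)$, which is impossible.
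\end{proof}

The next lemma is deferred acceptance, written in terms of cutoffs.

\begin{lemma}\label{lem:da}
A least and a greatest stable matching exist and can be found in $O(m)$ time.
\end{lemma}
\begin{proof}
Start with $c=-1$ on $U$ and $c=\deg$ on $W$, and apply the following steps as long as possible. Increase $c(u)$ by one if $c(u)<\deg(u)$ and $u$ has fewer than $b(u)$ pairs in $E[c]$. Decrease $c(w)$ by one if $w$ has at least $b(w)$ pairs in $E[c]$ that she ranks below the value $c(w)$, that is, with $\rk_w(u)<c(w)$. Each step changes at most one pair of $E[c]$, so with counters the total time is $O(m)$.

Let $N$ be stable and suppose that $c\sqsubseteq c_N$. If $c(u)=c_N(u)$, then $E[c](u)\supseteq N(u)$, and if $c(w)=c_N(w)$, then $E[c](w)\subseteq N(w)$. In either case no step applies to that agent, so $c\sqsubseteq c_N$ is invariant.

A man gains pairs only through his own steps. He therefore ends either with $b(u)$ pairs, the worst of rank $c(u)$, or with fewer pairs and $c(u)=\deg(u)$. A woman loses pairs only through her own steps. If she made a step, she ends with $b(w)$ pairs, the worst of rank $c(w)$; otherwise she is not full. Hence $E[c]$ is a matching with cutoff vector $c$, and it is the least stable matching. Exchanging the sides gives the greatest one.
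\end{proof}

\begin{lemma}\label{lem:chain}
In $O(m)$ time we can compute, as a list of changes, a chain of stable matchings $M_0\sqsubset\dots\sqsubset M_k$ from the least to the greatest one with the following property. Let $L_i$ be the set of rising literals that are false in $c_{M_{i-1}}$ and true in $c_{M_i}$. Then $L_i$ contains literals of both sides, and in every stable matching all literals of $L_i$ have the same value.
\end{lemma}
\begin{proof}
Let $M$ be the current matching and $c=c_M$. Call an agent \emph{active} if its cutoff differs from that in the greatest stable matching. Active agents are full by Lemma~\ref{lem:lattice}(i). For an active man $u$, let $s(u)$ be the first woman of rank greater than $c(u)$ who admits him. For an active woman $w$, let $s(w)$ be her worst partner.

\begin{claim}
If $N\sqsupseteq M$ is stable and $c_N(x)\ne c(x)$, then $s(x)$ exists and $c_N(s(x))\ne c(s(x))$. If $x$ is a man, then also $\rk_x(s(x))\le c_N(x)$.
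\end{claim}

Let $x$ be a man. His worst partner in $N$ has rank $c_N(x)>c(x)$ and admits him under $c_N$, hence under $c$. So $w=s(x)$ exists and $\rk_x(w)\le c_N(x)$. If $c_N(w)=c(w)$, then $xw\in E[c_N]\setminus M=N\setminus M$, contradicting Lemma~\ref{lem:lattice}(iii). If $x$ is a woman, then $c_N(x)<c(x)$. So her pair with $s(x)$ lies in $M\setminus N$, and Lemma~\ref{lem:lattice}(iii) applies to $s(x)$. This proves the claim.

\step{One step.}
By the claim, $s$ maps active agents to active agents. Take a cycle of $s$, called a \emph{rotation}. Obtain $M'$ from $M$ by adding $\{u,s(u)\}$ for each man and removing $\{w,s(w)\}$ for each woman on the cycle. Every agent on the cycle gains one partner and loses one. The cutoffs of its men rise to $\rk_u(s(u))$, those of its women fall, and no other cutoff changes.

To see that $M'$ is stable, let $uw\in E[c_{M'}]$. Then $w$ admits $u$ under $c$. If $u$ also admits $w$ under $c$, then $uw\in M$. This pair was not removed, since the women no longer admit their removed partners. Otherwise $w=s(u)$ by the choice of $s(u)$. In both cases $uw\in M'$.

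Now let $N$ be stable and make one of the newly true literals true. So does $N^+=N\vee M$. By the claim, every agent on the cycle has different cutoffs in $N^+$ and $M$, and $c_{N^+}\ge c_{M'}$ on $U$. Then $N^+\vee M'$ and $N^+$ have the same cutoffs on $U$, so they are equal by Lemma~\ref{lem:lattice}(iii). Thus all the new literals are true in $N^+$. As they are false in $M$, they are true in $N$.

\step{Running time.}
Keep a path $x,s(x),s(s(x)),\dots$ on a stack, and start from any active agent when the stack is empty. When the successor of the top agent is on the stack, pop the cycle and perform the step. The agents left on the stack keep their partners and cutoffs, so they remain an $s$-path of active agents. Each pop changes a cutoff, so there are $O(m)$ stack operations. Women only become more selective, so the pointer that finds $s(u)$ only moves down the list of $u$. The pointer to a woman's worst partner only moves up her list. The total time is $O(m)$.
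\end{proof}

\subsection{Characterizing the Stable Matchings}\label{sec:formula}

\begin{proposition}\label{prop:formula}
For every profile we can compute in $O(m)$ time a set $S\subseteq E$ and a 2-CNF formula $\Phi$ with $O(m)$ clauses such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item The models of $\Phi$ are exactly the cutoff vectors of the stable matchings.
\item If $M$ is stable, then $M\subseteq S$, and for every pair of $S$ at least one end admits the other under~$c_M$.
\item If the profile is bipartite, every clause is a unit clause or an implication between rising literals.
\end{enumerate}
\end{proposition}
\begin{proof}
First let the profile be bipartite. Take the chain of Lemma~\ref{lem:chain} and put $S=M_0\cup\dots\cup M_k$. The second part of (ii) is Lemma~\ref{lem:lattice}(iv).

For the first part, let $uw$ belong to a stable matching $M$. Let $i$ be the least index such that $u$ admits $w$ in $M_i$; it exists because $M\sqsubseteq M_k$. If $i=0$, then $w$ admits $u$ in $M_0$ because $M_0\sqsubseteq M$. If $i>0$, then she admits him in $M_{i-1}$ by Lemma~\ref{lem:lattice}(iv). She still does so in $M_i$, since otherwise $L_i$ would contain both $A_{uw}$ and $\neg A_{wu}$, which have different values in $M$. Hence $uw\in M_i\subseteq S$.

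The formula $\Phi$ consists of the order clauses and of
\begin{enumerate}[label=(F\arabic*)]
\item a unit clause fixing each variable that has the same value in $M_0$ and $M_k$;
\item a cycle of implications through the literals of each $L_i$;
\item $A_{xy}\vee A_{yx}$ for each $xy\in S$, and $\neg A_{xy}\vee\neg A_{yx}$ for each $xy\in E\setminus S$.
\end{enumerate}
It satisfies (iii), and it has size $O(m)$ because the sets $L_i$ are disjoint. By Lemma~\ref{lem:chain} and (ii), the cutoff vector of every stable matching is a model.

Conversely, let $c$ be a model and $M=E[c]$. Let $z_i\in\{0,1\}$ be the common value of the literals in $L_i$. By (F1) and (F2), each variable is a constant, some $z_i$, or some $1-z_i$. By (F3),
\begin{equation}\label{eq:affine}
|M(x)|=\sum_{y\colon xy\in S}(A_{xy}+A_{yx}-1),
\end{equation}
which is an affine function of $z=(z_1,\dots,z_k)$. The chain supplies the $k+1$ affinely independent points $(1,\dots,1,0,\dots,0)$, and at each of them the function equals $|M_0(x)|$. So the function is constant, and $M$ is a matching with the same full agents as $M_0$.

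We have $c_M\le c$ coordinatewise. For full agents this follows from $M=E[c]$, and for the others (F1) forces $c(x)=\deg(x)$. Thus $M\subseteq E[c_M]\subseteq E[c]=M$, so $M$ is stable and $c_M$ is a model as well. If $c_M\ne c$, the two models differ on all of some $L_i$. Since $L_i$ contains a positive and a negative literal, some variable would be true in $c_M$ and false in $c$, contradicting $c_M\le c$. Hence $c=c_M$.

For a general profile $P$, apply the construction to $\tilde P$. Identify $[x'\ge j]$ with $[x''\ge j]$, and let $S$ consist of the pairs that have a lift in the set computed for $\tilde P$. The models are now the vectors $c$ such that $\tilde c$ is the cutoff vector of a stable matching of $\tilde P$. By \eqref{eq:stable} that matching is the lift of $E[c]$, which gives (i). Property (ii) follows by applying it to $\tilde M$.
\end{proof}

\subsection{Relation Between Margins and Gaps}\label{sec:gaps}

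Fix $S$ and $\Phi$ as in Proposition~\ref{prop:formula}. For $xy\in E$, let $p(x,y)$ be the largest value $\rk_x(z)<\rk_x(y)$ with $xz\in S$, if there is one. In that case put
\[
g(x,y)=\rk_x(y)-p(x,y),\qquad B_{xy}=[x\ge p(x,y)].
\]
One scan of each list computes all these values.

\begin{lemma}\label{lem:gap}
Let $M$ be stable, let $c=c_M$, and let $xy\in E\setminus M$ have minimum margin. If $x$ does not admit $y$, then $p(x,y)$ is defined and $c(x)=p(x,y)$.
\end{lemma}
\begin{proof}
Since $c(x)<\rk_x(y)$, agent $x$ is full and $c(x)$ is the rank of one of its partners. As $M\subseteq S$, the value $p(x,y)$ is defined and is at least $c(x)$. Suppose that it is larger, and let $z$ be the agent of rank $p(x,y)$ in the list of $x$. Then $x$ does not admit $z$, so $xz\in S\setminus M$. By Proposition~\ref{prop:formula}(ii), $z$ admits $x$. Therefore
\[
\mu_c(xz)=p(x,y)-c(x)<\rk_x(y)-c(x)\le\mu_c(xy),
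\]
contrary to the choice of $xy$.
\end{proof}

We now define the weighted \emph{gap clauses}:
\[
\begin{array}{llll}
\text{(G1)} & \neg B_{xy}\vee A_{xy} & \text{of weight }g(x,y), & \text{for }xy\in S,\\
\text{(G2)} & \neg B_{xy}\vee\neg A_{yx} & \text{of weight }g(x,y), & \text{for }xy\in E\setminus S,\\
\text{(G3)} & \neg B_{xy}\vee\neg B_{yx} & \text{of weight }g(x,y)+g(y,x), & \text{for }xy\in E\setminus S.
\end{array}
\]
Clauses (G1) and (G2) are included for both orientations of the pair, and a clause is omitted if it contains an undefined symbol. There are at most $3m$ gap clauses, with weights in $\{1,\dots,2m\}$. In a bipartite profile, each of them is an implication between rising literals.

\begin{proposition}\label{prop:gaps}
For every stable matching $M$, the margin $\mu(M)$ is the least weight of a gap clause violated by $c_M$.
\end{proposition}
\begin{proof}
Put $c=c_M$. If $B_{xy}$ is true, then $x$ contributes at most $g(x,y)$ to $\mu_c(xy)$. Suppose that a gap clause for $xy$ is violated. In case (G1), $x$ does not admit $y$, so $xy\notin M$, and $y$ admits $x$ by Proposition~\ref{prop:formula}(ii). In cases (G2) and (G3), $xy\notin M$ because $M\subseteq S$, and in case (G2) again $y$ admits $x$. In all three cases $\mu(M)\le\mu_c(xy)$, and $\mu_c(xy)$ is at most the weight of the clause.

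Conversely, let $xy\in E\setminus M$ have minimum margin. By stability some end, say $x$, does not admit the other. Lemma~\ref{lem:gap} gives $c(x)=p(x,y)$. If $y$ admits $x$, then $\mu(M)=g(x,y)$, and (G1) or (G2) is violated. Otherwise $xy\notin S$, and Lemma~\ref{lem:gap} also gives $c(y)=p(y,x)$. Then $\mu(M)=g(x,y)+g(y,x)$, and (G3) is violated.
\end{proof}

Let $\Phi_d$ consist of $\Phi$ and all gap clauses of weight at most $d$. Lemma~\ref{lem:margin} and Propositions~\ref{prop:formula} and~\ref{prop:gaps} show that
\begin{equation}\label{eq:models}
\text{the models of $\Phi_d$ are exactly the cutoff vectors of the $d$-robust matchings.}
\end{equation}
In Example~\ref{ex:intro}, for instance, the clause $\neg[u_1\ge0]\vee[u_1\ge1]$ of weight $1$ excludes $M$. The clause $\neg[u_3\ge0]\vee\neg[w_1\ge0]$ of weight $2$ excludes everything.

\subsection{Linear-Time Algorithms for Robust Matchings}

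The implication digraph of a 2-CNF formula has arcs $\neg\alpha\to\beta$ and $\neg\beta\to\alpha$ for each clause $\alpha\vee\beta$, where a unit clause is read as $\alpha\vee\alpha$. The formula is unsatisfiable if and only if some variable and its negation lie on a common closed walk. Otherwise a model can be found in linear time~\cite{APT}. To maximize $d$ without a binary search, we use the following lemma.

\begin{lemma}\label{lem:bottleneck}
Given $L$ clauses of size at most two, sorted by weight, the least $t$ for which the clauses of weight at most $t$ are unsatisfiable can be found in $O(L)$ expected time. The answer is always correct.
\end{lemma}
\begin{proof}
For a variable $z$, let $h(z)$ be the least $t$ such that the clauses of weight at most $t$ put $z$ and $\neg z$ on a common closed walk. We seek $\min_z h(z)$. Reversing such a walk and negating its literals gives another closed walk through $z$ and $\neg z$. Hence every variable on a walk that witnesses $h(z)$ has $h$-value at most $h(z)$.

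We maintain a bound $t$, initially $\infty$, and a sorted list $F$, initially of all clauses. The list always contains every clause of weight less than $t$ whose variables all have $h<t$. By the previous paragraph, $F$ contains a witnessing walk for every $z$ with $h(z)<t$. A round consists of two steps.
\begin{enumerate}
\item Delete the clauses of weight at least $t$ and compute the strong components. They identify the variables with $h<t$. Delete all clauses that contain any other variable. If $F$ is now empty, return $t$.
\item Choose a clause of $F$ uniformly at random, and let $z$ be its first variable. Insert the clauses of $F$ in order into an empty digraph, extending one search from $z$ and one from $\neg z$, until each has reached the start of the other. This determines $h(z)$. Set $t=h(z)$.
\end{enumerate}
On return no variable has $h<t$, and $t$ is $\infty$ or a value of $h$, so the answer is correct. A round takes $O(|F|+1)$ time. A clause present in step~2 survives the next step~1 only if its first variable has a strictly smaller $h$-value than that of the chosen clause. In expectation at most half of the clauses do. The expected costs of the rounds thus form a geometric series with sum $O(L)$.
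\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $P$ be a profile with strict lists, arbitrary capacities, and $m$ acceptable pairs.
\begin{enumerate}[label=(\roman*)]
\item Given $d$, a deterministic algorithm finds a $d$-robust matching, or reports that none exists, in $O(m)$ time.
\item If $P$ is bipartite, a deterministic algorithm finds $d^*$ and a $d^*$-robust matching in $O(m)$ time.
\item For general $P$, an always correct randomized algorithm finds $d^*$ and a $d^*$-robust matching, or reports that there is no stable matching, in $O(m)$ expected time.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), build $\Phi_d$ in $O(m)$ time and solve it. If there is a model $c$, output $E[c]$. This is correct by \eqref{eq:stable} and \eqref{eq:models}.

For (ii) and (iii), give the clauses of $\Phi$ weight $0$ and bucket sort all clauses by weight. Let $t$ be least such that $\Phi_t$ is unsatisfiable. If $t=0$, there is no stable matching. Otherwise $d^*=t-1$, where $t=\infty$ is allowed, and (i) supplies the matching. Lemma~\ref{lem:bottleneck} finds $t$, which proves (iii).

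In the bipartite case all non-unit clauses are implications between rising literals. Such a formula is unsatisfiable exactly if a chain of implications leads from a rising literal fixed to true to one fixed to false. Insert the implications by increasing weight while extending a single search from the literals fixed to true. Each arc is handled a constant number of times, so this finds $t$ in $O(m)$ time.
\end{proof}

By Lemma~\ref{lem:lattice}(i), applied to $\tilde P$, either every stable matching makes all agents full or none does. So Theorem~\ref{thm:main} also finds \emph{perfect} $d$-robust matchings. Other measures of social cost reduce to a minimum cut.

\begin{corollary}\label{cor:cost}
In a bipartite profile whose pairs have polynomially bounded integer costs, a $d$-robust matching of minimum cost can be found deterministically in $m^{1+o(1)}$ time, if one exists. This includes the egalitarian cost.
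\end{corollary}
\begin{proof}
As in \eqref{eq:affine}, the cost of the matching is an affine function of the rising literals. The sets of true rising literals in the models of $\Phi_d$ are the closed sets of a digraph with $O(m)$ arcs, with some vertices forced in or out. Finding a closed set of minimum weight reduces to one minimum cut in a network with $O(m)$ arcs and polynomially bounded capacities~\cite{Pic}. Maximum flows in such networks can be computed deterministically in $m^{1+o(1)}$ time~\cite{flow}. For the egalitarian cost, give $uw$ the cost $\rk_u(w)+\rk_w(u)$. Unmatched agents contribute the same amount in every stable matching.
\end{proof}

\subsection{A Matching Lower Bound}

Consider \textsc{Stable Marriage} with $n\ge2$ agents per side and complete lists. A $0$-robust matching always exists, and an $n$-robust one never does \cite[Section~2.2]{CSS}. For every value in between, the bound $O(m)=O(n^2)$ is optimal.

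\begin{theorem}\label{thm:lower}
Let $n\ge9$ and $1\le d\le n-1$. Every randomized algorithm that decides with error at most $1/3$ whether a $d$-robust matching exists reads $\Omega(n^2)$ entries in expectation on some input. The constant does not depend on $d$, and the algorithm may be given the rank tables as well as the lists.
\end{theorem}
\begin{proof}
We give a yes-instance and $\Omega(n^2)$ exchanges of two list entries, each of which turns it into a no-instance. The exchanges affect disjoint sets of entries, both in the lists and in the rank tables. On the yes-instance, the algorithm must read an entry affected by any given exchange with probability at least $1/3$. Summing over the exchanges proves the theorem. Put $r=\lfloor n/3\rfloor$.

\step{Case 1: $d\ge r$.}
Take $C_n$ and put $h=\max(n-d,\lceil n/2\rceil)$. For a man $u$ and $1\le a\le n-1-h$, exchange the women of ranks $a$ and $a+h$ in his list. These are at least $n(r-1)$ disjoint exchanges. First choices do not change, so the unique stable matching stays the same. The woman who moves up ranks $u$ at $n-a-h$, so her pair with $u$ now has margin $n-h\le d$.

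\step{Case 2: $d<r$.}
Split the indices into three groups $X,Y,Z$ of size at least $r$. Each agent lists the other side of its own group as a contiguous block, ordered as in the cyclic profile on that group. The men of $X$ list the women of $Z$ before this block, and the women of $Y$ list the men of $X$ before this block. All other entries come after the block.

Match each $u_i$ to $w_i$. Other pairs within a group have margin at least $r$. In a pair between groups, at least one end lists the other after its block, so again the margin is at least $r$. The matching is therefore $d$-robust.

For $i\in X$ and $t\le r$, exchange in the list of $u_i$ the $t$th woman of $Z$ with the $t$th woman $w_j$ of $Y$. These are at least $r^2$ disjoint exchanges. After one of them, repeatedly remove two agents who are each other's first choice among those remaining. Such a pair belongs to every stable matching. This removes the pairs $u_aw_a$ with $a\in Z$, then those with $a\in X\setminus\{i\}$, then $u_iw_j$, then those with $a\in Y\setminus\{j\}$, and finally $u_jw_i$. Some woman of $Y\setminus\{j\}$ lists $u_j$ directly after her partner, and $u_j$ prefers her to $w_i$. So the unique stable matching has a pair of margin $1\le d$.
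\end{proof}

\section{Robustness and Preferences with Ties: A Dichotomy}\label{sec:ties}

In this section all capacities are one and the lists are weak orders. Blocking still requires strict preference at both ends. As in \cite[Section~4]{CSS}, turning a tie between two agents into a strict preference counts as one disagreement, and so does the converse. The \emph{length} of a tie is the size of its indifference class. The bound on the length applies to the input, not to the perturbed profiles.

\begin{theorem}\label{thm:ties}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Given $d$ and a profile, not necessarily bipartite, whose ties have length at most $d+1$, we can find a $d$-robust matching or report that none exists in polynomial time.
\item For every fixed $d\ge1$, deciding whether a $d$-robust matching exists is NP-complete for bipartite profiles whose ties have length at most $d+2$.
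\end{enumerate}
\end{theorem}

The definitions of $\rk$, $c_M$, and $E[c]$ are unchanged. Let $\hi_x(y)$ be the number of agents other than $y$ that $x$ weakly prefers to $y$. Redefine
\[
\mu_c(xy)=\kappa_x(y,c(x))+\kappa_y(x,c(y)),\qquad
\kappa_x(y,j)=\begin{cases}0&\text{if }\rk_x(y)<j,\\ \hi_x(y)-j&\text{otherwise.}\end{cases}
\]
Note that $\kappa_x(y,j)$ is nonincreasing in $j$.

Lemma~\ref{lem:margin} remains true. Suppose that $x$ weakly prefers its partner $p$ to $y\ne p$. To make $x$ strictly prefer $y$, we must change $\{p,y\}$. For every other $z$ with $p\succeq_x z\succeq_x y$, we must also change $\{p,z\}$ or $\{z,y\}$. These are $\hi_x(y)-\rk_x(p)$ changes, and moving $y$ to a class of its own just before the class of $p$ achieves this number.

Under a cutoff vector $c$, call a pair $xy$ \emph{fragile} if $\mu_c(xy)\le d$, and \emph{tight} if $\rk_x(y)=c(x)$ and $\rk_y(x)=c(y)$. Put $V_c=\{x: c(x)<\deg(x)\}$. The $d$-robust matchings with cutoff vector $c$ are exactly the perfect matchings of $V_c$ that consist of tight pairs and contain all fragile pairs.

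\subsection{Short Ties}

Assume that ties have length at most $d+1$. In a non-tight pair of $E[c]$, one end contributes $0$ to the margin and the other at most $d$, so the pair is fragile. Consequently,
\begin{equation}\label{eq:strong}
\text{if $M$ is $d$-robust, then every pair of $E[c_M]$ is tight under $c_M$.}
\end{equation}

\begin{lemma}\label{lem:ties}
Let the profile be bipartite, and let $\R$ be the set of cutoff vectors of its $d$-robust matchings.
\begin{enumerate}[label=(\roman*)]
\item Given a cutoff vector $c^0$, the set $\{c\in\R: c^0\sqsubseteq c\}$ is empty or has a least element. In polynomial time we can decide which, and find that element and a corresponding matching.
\item $\R$ is closed under $\wedge$ and $\vee$.
\item If $c\in\R$ and $M$ is $d$-robust, no pair of $M$ has exactly one end in $\{x:c_M(x)=c(x)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $c=c^0$. Write $U_c=U\cap V_c$ and $W_c=W\cap V_c$. Let $H$ consist of the tight pairs $uw$ such that $w$ is in no other pair that is both tight and fragile, and let $\Gamma$ denote neighborhoods in $H$. Repeatedly apply the first applicable rule.
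\begin{enumerate}[label=(R\arabic*)]
\item If some $uw\in E[c]$ is not tight, decrease $c(w)$ by one.
\item If no matching of $H$ covers $U_c$, take an inclusion-minimal $Z\subseteq U_c$ with $|\Gamma(Z)|<|Z|$, and increase $c(u)$ by one for all $u\in Z$.
\item If $|W_c|>|U_c|$, report that the set is empty.
\item If some fragile pair $uw$ is not tight, decrease $c(w)$ by one.
\item Output $c$ and a matching $N$ of $H$ that covers $U_c$.
\end{enumerate}
If a cutoff becomes negative, we also report that the set is empty. There are $O(m)$ iterations. A set $Z$ for (R2) is found by deleting men one at a time as long as the rest cannot be covered. By Hall's theorem, the final set is as required.

Fix a $d$-robust matching $M$ with $c\sqsubseteq c_M$. We show that the rules preserve this relation and that (R3) does not apply. For a woman with $c_M(w)=c(w)$, monotonicity gives two facts. Her pairs in $E[c]$ lie in $E[c_M]$, and her pairs that are fragile under $c$ lie in $M$.

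\step{Rule (R1).}
If $c_M(w)=c(w)$, then $uw$ is tight under $c_M$ by \eqref{eq:strong}. Since $\rk_u(w)\le c(u)\le c_M(u)$, it is then tight under $c$, a contradiction. Hence $c_M(w)<c(w)$.

From now on (R1) does not apply. Let $U_0\subseteq U_c$ and $W_0\subseteq W_c$ consist of the agents on which $c_M$ and $c$ agree. We observe:
\begin{enumerate}[label=(\alph*)]
\item If $uw$ is tight and $w\in W_0$, then $u\in U_0$. Indeed, $uw\in E[c_M]$, so \eqref{eq:strong} gives $c_M(u)=\rk_u(w)=c(u)$.
\item $M$ matches each $u\in U_0$ to some $w\in W_0$ by a pair of $H$. Indeed, $u$ has a partner $w$, and $uw\in E[c]$, so $uw$ is tight and $w\in W_0$. All fragile pairs at $w$ lie in $M$, so $uw\in H$.
\end{enumerate}

\step{Rule (R2).}
Put $Z'=Z\setminus U_0$. By (a), $\Gamma(Z')$ avoids $W_0$. By (b), $\Gamma(Z)$ contains at least $|Z\cap U_0|$ women of $W_0$. Hence $|\Gamma(Z')|\le|\Gamma(Z)|-|Z\cap U_0|<|Z'|$. Minimality gives $Z'=Z$, so $c_M(u)>c(u)$ for all $u\in Z$.

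\step{Rule (R3).}
The matching $M$ covers $W_c$ and uses only men of $U_c$. So $|W_c|\le|U_c|$.

\step{Rule (R4).}
At this point $H$ has a perfect matching of $V_c$. By (a) this implies $|W_0|\le|U_0|$, so by (b)
\begin{equation}\label{eq:onto}
M\text{ matches $U_0$ onto $W_0$ by tight pairs.}
\end{equation}
If $c_M(w)=c(w)$, then the fragile pair $uw$ lies in $M$. Then $w\in W_0$, and $uw$ is tight by \eqref{eq:onto}, a contradiction. Hence $c_M(w)<c(w)$.

\step{Rule (R5).}
The matching $N$ is a perfect matching of $V_c$ by tight pairs. Every fragile pair $uw$ is tight, so no other pair at $w$ lies in $H$, and $uw\in N$. Thus $N$ is $d$-robust. This proves (i).

Applying (i) to $c^0=c_1\wedge c_2$ with $c_1,c_2\in\R$ shows that $c_1\wedge c_2\in\R$. Exchanging the sides gives joins, which proves (ii).

For (iii), first let $c\sqsubseteq c_M$ and start the algorithm at $c^0=c$. Since $c\in\R$, none of (R1)--(R4) applies, and \eqref{eq:onto} gives the statement. The case $c\sqsupseteq c_M$ is symmetric. In general, $c_M$ agrees with $c$ at $x$ exactly if it agrees there with both $c\wedge c_M$ and $c\vee c_M$. These two vectors lie in $\R$ by (ii), so the comparable cases apply.
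\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ties}(i)]
Let $\R$ refer to the double cover $\tilde P$. For each rising literal $\lambda$, use Lemma~\ref{lem:ties}(i) to find the least $c^\lambda\in\R$ that satisfies it. If there is none, write the clause $\neg\lambda$. Otherwise write $\lambda\to\lambda'$ for every rising literal $\lambda'$ that is true in $c^\lambda$. Add the order clauses. Every vector in $\R$ is a model. Conversely, a model is the join of the vectors $c^\lambda$ over its true rising literals, so it lies in $\R$.

Identify the two copies of each variable and call the resulting formula $\Psi$. It is satisfied by $c_M$ for every $d$-robust matching $M$ of $P$. We keep this property while repeating the following step.

If $\Psi$ is unsatisfiable, report that there is no $d$-robust matching. Otherwise take a model $c$. The set $\mathcal N$ of $d$-robust matchings of $\tilde P$ with cutoff vector $\tilde c$ is nonempty. Let $H^*$ be the graph on $V_c$ formed by the pairs that have a lift in some member of $\mathcal N$. We can compute it with one bipartite matching test per pair of $\tilde P$. All its pairs are tight. Both lifts of a fragile pair lie in every member of $\mathcal N$, so each fragile pair is a component of $H^*$. Hence, if $H^*$ has a perfect matching, that matching is $d$-robust and we output it.

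Otherwise choose an agent $x$ in a component of $H^*$ that has no perfect matching. We claim that no $d$-robust matching $M$ of $P$ has $c_M(x)=c(x)$. Let $V_0=\{y\in V_c:c_M(y)=c(y)\}$. Apply Lemma~\ref{lem:ties}(iii) to $\tilde M$ and $\tilde c$, and to each member of $\mathcal N$ and $c_{\tilde M}$. This shows that neither $M$ nor $H^*$ has a pair with exactly one end in $V_0$.

Take $N\in\mathcal N$ and replace its pairs on the copies of $V_0$ by those of $\tilde M$. The result is a perfect matching of the copies of $V_c$ by tight pairs. It contains all fragile pairs, because a removed fragile pair is also fragile under $c_{\tilde M}$ and so lies in $\tilde M$. The result therefore belongs to $\mathcal N$. Thus $M$ restricts to a perfect matching of $H^*[V_0]$, which is a union of components of $H^*$. So $x\notin V_0$, as claimed.

We may therefore add the clause $[x\ge c(x)]\to[x\ge c(x)+1]$ to $\Psi$. It is new because $c$ violates it. There are at most $2m$ such clauses, so the algorithm stops in polynomial time.
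\end{proof}

\subsection{Long Ties}

\begin{proof}[Proof of Theorem~\ref{thm:ties}(ii)]
Membership in NP follows from the margin formula. For hardness, we use that it is NP-complete to decide whether a bipartite profile with $n$ agents per side and ties of length at most three has a perfect stable matching~\cite{MIIMM,IMO}. We extend such a profile as follows.

Add a copy of $C_q$ with $q=n(d+1)$, whose agents we call \emph{dummies}. In each original list, pad every indifference class, including singletons, to size exactly $d+2$ with dummies of the other side. No dummy is used twice in one list, which is possible by the choice of $q$. Each dummy appends, in any strict order, the original agents who list it. Finally, for each original man $u$, add a woman $g_u$ with the list $g'_u\succ u$ and a man $g'_u$ who lists only $g_u$. Append $g_u$ to the list of $u$.

Every stable matching contains the first-choice pairs of $C_q$ and all pairs $g'_ug_u$. Its remaining pairs form a matching $M$ of the original profile. For any such $M$, the pairs outside the extended matching have the following margins.
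\begin{itemize}
\item A pair containing a dummy has margin at least $q>d$.
\item An original pair has margin $0$ if it blocks $M$. Otherwise one end weakly prefers its partner, and that end contributes at least $d+1$ because of the padding.
\item The pair $ug_u$ has margin $1\le d$ if $u$ is unmatched, and margin more than $d$ otherwise.
\end{itemize}
So the extended matching is $d$-robust if and only if $M$ is stable and perfect.
\end{proof}

\section{Conclusion and Open Questions}

With strict lists, finding a $d$-robust matching is asymptotically no more expensive than reading the input, whatever the value of $d$, the capacities, or the acceptability graph. With ties and unit capacities, the border of tractability lies between lengths $d+1$ and $d+2$.

Two questions remain. First, our linear bound for computing $d^*$ in non-bipartite profiles holds only in expectation. Doubling and binary search with Theorem~\ref{thm:main}(i) give a deterministic bound of $O(m\log(d^*+2))$ for finite $d^*$, and a deterministic version of Lemma~\ref{lem:bottleneck} would remove the logarithm. Second, we have not treated ties and capacities together, and we do not know whether the same threshold holds there.

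\begin{thebibliography}{99}\small
\bibitem{APT} B.~Aspvall, M.~F. Plass, and R.~E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. \emph{Inform. Process. Lett.} 8, 1979.
\bibitem{AL} E.~M. Azevedo and J.~D. Leshno. A supply and demand framework for two-sided matching markets. \emph{J. Polit. Econ.} 124, 2016.
\bibitem{BaBa} M.~Ba\"iou and M.~Balinski. Many-to-many matching: Stable polyandrous polygamy (or polygamous polyandry). \emph{Discrete Appl. Math.} 101, 2000.
\bibitem{BB} K.~Boehmer and N.~Boehmer. Worst- and average-case robustness of stable matchings: (Counting) complexity and experiments. arXiv:2408.09160, 2024.
\bibitem{flow} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In \emph{FOCS}, 2023.
\bibitem{Chan} T.~M. Chan. Geometric applications of a randomized optimization technique. \emph{Discrete Comput. Geom.} 22, 1999.
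\bibitem{CSS} J.~Chen, P.~Skowron, and M.~Sorge. Matchings under preferences: Strength of stability and trade-offs. arXiv:1902.10535, 2019. Journal version in \emph{ACM Trans. Econ. Comput.} 9, 2021. Section numbers refer to the arXiv version.
\bibitem{DM} B.~C. Dean and S.~Munshi. Faster algorithms for stable allocation problems. \emph{Algorithmica} 58, 2010.
\bibitem{EMMM} P.~Eirinakis, D.~Magos, I.~Mourtos, and P.~Miliotis. Finding all stable pairs and solutions to the many-to-many stable matching problem. \emph{INFORMS J. Comput.} 24, 2012.
\bibitem{Fed} T.~Feder. Network flow and 2-satisfiability. \emph{Algorithmica} 11, 1994.
\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69, 1962.
\bibitem{GMRV} R.~R. Gangam, T.~Mai, N.~Raju, and V.~V. Vazirani. Robust stable matchings: Dealing with changes in preferences. arXiv:2601.07959, 2026.
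\bibitem{Gus} D.~Gusfield. The structure of the stable roommate problem: Efficient representation and enumeration of all stable assignments. \emph{SIAM J. Comput.} 17, 1988.
\bibitem{GI} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
\bibitem{Irv} R.~W. Irving. Stable marriage and indifference. \emph{Discrete Appl. Math.} 48, 1994.
\bibitem{IMO} R.~W. Irving, D.~F. Manlove, and G.~O'Malley. Stable marriage with ties and bounded length preference lists. \emph{J. Discrete Algorithms} 7, 2009.
\bibitem{Kun} A.~Kunysz. The strongly stable roommates problem. In \emph{ESA}, 2016.
\bibitem{MV} T.~Mai and V.~V. Vazirani. Finding stable matchings that are robust to errors in the input. In \emph{ESA}, 2018.
\bibitem{MF} F.~Malmberg and A.~X. Falc\~ao. A practical algorithm for max-norm optimal binary labeling of graphs. arXiv:2304.12642, 2023.
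\bibitem{Man} D.~F. Manlove. The structure of stable marriage with indifference. \emph{Discrete Appl. Math.} 122, 2002.
\bibitem{MIIMM} D.~F. Manlove, R.~W. Irving, K.~Iwama, S.~Miyazaki, and Y.~Morita. Hard variants of stable marriage. \emph{Theoret. Comput. Sci.} 276, 2002.
\bibitem{Pic} J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. \emph{Management Sci.} 22, 1976.
\bibitem{RRK} A.~Ronen, S.~S. Ravi, and S.~Kraus. Robustness of stable matchings when attributes and salience determine preferences. arXiv:2602.04115, 2026.
\end{thebibliography}

\end{document}
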